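# A short proof of the Bertrand–Brugallé–Renaudineau theorem and of Haas' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertrand, Brugallé and Renaudineau determined when two real structures above a trivalent graph act in the same way on mod 2 homology. They described the answer by cuts with one or two edges, and deduced Haas' theorem on maximal patchworks. We give short elementary proofs of all three statements. Both geometric questions reduce to asking whether the twisted edges on each cycle form a cut, and one longest-path argument answers this. We also correct the published description for involutions without fixed points.

## 1. Statements

### Graphs

Homology has coefficients in $\mathbb F_2$. Graphs are finite and may have loops and multiple edges. Sets of edges are added mod 2. A *cycle* is an element of $H_1(\Gamma)$, that is, a sum of circuits. A *cut* is the set $\delta A$ of edges with exactly one end in a set $A$ of vertices. We use one standard fact:

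> A set $U$ of edges is a cut if and only if it meets every cycle in an even number of edges.

(For "if", fix a base vertex in each component, and let $A$ consist of the vertices reached from it by a path with an odd number of edges in $U$.)

A *bridge* is an edge that forms a cut on its own. A **small cut** is a bridge, or a cut consisting of two non-bridges. Call a set $T$ of edges **null** if

$$|T\cap\alpha\cap\beta|\ \text{ is even for all cycles }\alpha,\beta .$$

By the fact above, *$T$ is null if and only if $T\cap\alpha$ is a cut for every cycle $\alpha$.* Sums of null sets are null.

### Real structures

We recall the definitions of [BBR]. Let $\Gamma$ be a graph whose vertices have valency 1 or 3. An edge is a *leg* if it has a 1-valent end, and is *inner* otherwise. Let $\tau$ be an involution of $\Gamma$ that fixes each invariant edge pointwise, and let $\pi:\Gamma\to\Gamma/\tau$ be the quotient map. Let $\overrightarrow\Pi$ be the vector space of sets of inner edges of $\Gamma/\tau$.

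The closed oriented surface $S$ is glued from a disc or pair of pants $S_v$ for each vertex $v$, and a cylinder $S_e$ with core circle $\gamma_e$ for each edge $e$. A *lift* of $\tau$ is an orientation-reversing involution of $S$ that restricts to prescribed maps $S_v\to S_{\tau v}$. It sends $S_e$ to $S_{\tau e}$.

If $\tau_1,\tau_2$ are lifts, then $h=\tau_1\tau_2$ is the identity on every $S_v$. On each cylinder $S_e$ it is therefore isotopic, relative to the boundary, to a unique power $k_e$ of the Dehn twist [FM, Proposition 2.4]. Put

$$T=\{e \text{ inner}: k_e\text{ is odd}\}.$$

Since $\tau_1h\tau_1=h^{-1}$, this set is $\tau$-invariant. The *difference* $\tau_1-\tau_2\in\overrightarrow\Pi$ is defined by $T=\pi^{-1}(\tau_1-\tau_2)$.

A *real structure above* $(\Gamma,\tau)$ is a lift up to conjugation by maps that fix the pairs of pants and twist each $S_e$ some number $m_e=\pm m_{\tau e}$ of times. For an inner edge, this changes $k_e$ by the even number $\pm m_e\pm m_{\tau e}$. So the difference does not depend on representatives, and we work with arbitrary lifts.

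In [BBR], $W\subset\overrightarrow\Pi$ is the orthogonal of the mod 2 chains $\pi_*(\alpha\cap\beta)$, where $\alpha,\beta$ range over the cycles of $\Gamma$. Since $\langle w,\pi_*(\alpha\cap\beta)\rangle\equiv|\pi^{-1}(w)\cap\alpha\cap\beta|$, this definition reads

$$W=\{w\in\overrightarrow\Pi:\ \pi^{-1}(w)\text{ is null}\}.$$

**Theorem 1.**

**(A)** *Two real structures $\tau_1,\tau_2$ above $(\Gamma,\tau)$ induce the same map on $H_1(S)$ if and only if $\tau_1-\tau_2\in W$.*

**(B)** *An element of $\overrightarrow\Pi$ lies in $W$ if and only if it is a disjoint union of sets $\pi(D)$, where each $D$ is a small cut of $\Gamma$.*

This is the main result of [BBR]. Part (A) is their Theorem 3.2. Part (B) is their description of $W$ (Proposition 3.5), in a form valid for every $\tau$. Here $\pi(D)$ is the image as a set.

### Earlier proofs

In [BBR], part (A) is proved using normal forms for involutions of cylinders, a decomposition $H_1=H_{1,0}\oplus H_{0,1}$, and the non-degeneracy of the intersection form. The description of $W$ is the longest argument of that paper. It has four steps: a reduction to $\tau=\mathrm{id}$, an analysis of theta subgraphs, Menger's theorem, and a parity argument on a system of paths attached to a cycle. Haas' theorem [Ha] is then deduced using Mikhalkin's limit theorem, coamoebas, Itenberg's Harnack patchwork and a homological criterion for maximality.

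The shortest earlier route to (B) that I know, for $\tau=\mathrm{id}$, is Vautaw's description of homologically trivial multitwists [Va, §2 and Corollary 3.2]; see also [Iv, §4]. It sorts the edges into equivalence classes of three types, contracts each class to one edge, and applies Menger's theorem on two edge-disjoint paths.

Renaudineau and Shaw [RS, §7] reproved Haas' theorem and counted the components of every patchworked curve. They use a filtration of cosheaves and a duality pairing in tropical homology. Le Texier [LT] put their count in matrix form, and Chenal [Ch] gave another proof through the same spectral sequence.

### What is new

- Part (A) is proved directly from the definition of a boundary, without duality or a decomposition of homology (§2).
- Part (B) is reduced to looking at the end of a longest path (§3). This is the main simplification. It needs neither Menger's theorem nor equivalence classes of edges.
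- Haas' theorem is obtained by counting two-colourings (§4). The only input from algebraic geometry is Viro's construction, which is needed to state the theorem.
- The formula for $W$ printed in [BBR] is recovered when $\tau$ has a fixed point, and is shown to fail for some free involutions (§5).

Two devices are borrowed. The longest-path trick is the classical way to find a cycle with a chord, a question of Pósa answered by Czipszer (see [Go]). Counting closed curves by two-colourings is known for medial links, from the work of Shank [Sh] and of Silver and Williams [SW]. I have not seen either used for the present theorems. I make no comparison with the argument in Haas' thesis, which I have not consulted.

## 2. Proof of Theorem 1(A)

Let $p:S\to\Gamma$ collapse each $S_v$ to $v$ and project each $S_e$ onto $e$. The map $p_*:H_1(S)\to H_1(\Gamma)$ is onto, because every circuit can be followed by a closed curve in $S$.

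Let $x\in H_1(S)$. The cycle $\alpha=p_*x$ consists of the edges whose cylinder $x$ crosses an odd number of times. At each crossing of $S_e$, the map $h$ adds $k_e\gamma_e$. The circle of a leg bounds a disc, so

$$h_*x=x+\sum_{e\in T\cap\alpha}[\gamma_e].$$

The circles $\gamma_e$ cut $S$ into pieces, one for each vertex. Triangulate $S$ compatibly. A mod 2 two-chain whose boundary lies on these circles is a union of pieces, and the union of the pieces indexed by $A$ has boundary $\sum_{e\in\delta A}\gamma_e$. Therefore

$$h_*x=x\iff T\cap\alpha\text{ is a cut}.$$

Since $p_*$ is onto, $h_*$ is the identity exactly when $T$ is null. As $h=\tau_1^{-1}\tau_2$, this is (A). ∎

## 3. Proof of Theorem 1(B)

**Lemma 2.** *In any graph, a set $T$ of edges is null if and only if it is a disjoint union of small cuts.*

*Proof.* A cycle contains no bridge, and contains both or neither of the edges of a two-edge cut. So every cut with at most two edges is null. Since sums of null sets are null, it suffices by induction to find a small cut inside a non-empty null set $T$.

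Contract all edges outside $T$. This gives a graph $G$ with edge set $T$, whose cuts are cuts of the original graph. Each circuit of $G$ has the form $T\cap\alpha$ for a cycle $\alpha$ of the original graph: fill it in with paths of contracted edges. Hence any two circuits of $G$, equal or not, share an even number of edges. In particular $G$ has no loops.

Take a longest path $v_0v_1\dots v_n$ in $G$. Every edge at $v_0$ has its other end on this path. Suppose there are three such edges $a,b,c$, ending at $v_i,v_j,v_k$ with $1\le i\le j\le k$. Then the circuits

$$a+(v_i\dots v_j)+b\qquad\text{and}\qquad b+(v_j\dots v_k)+c$$

share only the edge $b$, a contradiction. So the edges at $v_0$ form a cut with one or two edges, and this contains a small cut. ∎

This is already (B) when $\tau=\mathrm{id}$. The general case needs one more observation.

**Lemma 3.** *If $D$ is a small cut of $\Gamma$, then $D$ and $\tau D$ are equal or disjoint.*

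*Proof.* Otherwise $D=\{e,f\}$ with $D\cap\tau D=\{e\}$. Then $\tau$ fixes $e$ and its ends $u,v$. As $e$ is not a bridge, there is a shortest path $P$ from $u$ to $v$ in $\Gamma-e$, and $\tau P$ is another. The cycles $P+e$ and $\tau P+e$ contain $e$, so both contain $f$. An edge has the same position in all shortest paths from $u$ that contain it. Hence $\tau f=f$, a contradiction. ∎

By Lemma 3, the set $\pi^{-1}(\pi(D))=D\cup\tau D$ is null for every small cut $D$. This gives the "if" part of (B). Conversely, by Lemma 2 a non-empty invariant null set contains a small cut $D$, and hence contains $D\cup\tau D$. Removing $D\cup\tau D$ leaves a smaller invariant null set, and we repeat. This completes the proof of Theorem 1. ∎

## 4. Haas' theorem

Let $C\subset\mathbb R^2$ be a non-singular tropical curve. It is a connected trivalent plane graph with bounded edges and rays, dual to a triangulation of its Newton polygon. In particular, two distinct faces share at most one edge. The boundaries of the $g$ bounded faces form a basis of $H_1(C)$. Cycles and cuts refer to the graph formed by the vertices and bounded edges.

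Given a set $T$ of bounded edges, form an abstract union of circles $P_T$ as follows.

1. At each vertex $v$, draw an arc $(v,F)$ in each of the three adjacent faces $F$.
2. Along each bounded edge, join the two arcs at one end to the two at the other. The two strands are parallel if the edge is not in $T$, and are interchanged if it is.
3. Along each ray, extend the two arcs and join them at infinity.

The set $T$ is *twist-admissible* if, on every cycle, the primitive directions of the edges of $T$ sum to zero mod 2. For such $T$, Viro's patchworking theorem produces a real algebraic curve in $(\mathbb C^\times)^2$. Its closure $X_T$ in the toric surface of the Newton polygon is non-singular of genus $g$, and $\mathbb RX_T$ is homeomorphic to $P_T$ (see [Vi] and [BIMS, §3]). The joins in step 3 are the points of $X_T$ on the toric boundary. The curve is *maximal* if $\mathbb RX_T$ has $g+1$ components.

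**Theorem 4** (Haas; [BBR, Theorem 4.6])**.** *The curve $X_T$ is maximal if and only if:*

- **(H1)** *every cycle contains an even number of edges of $T$;*
- **(H2)** *every edge of $T$ belongs to a small cut contained in $T$.*

*Proof.* We show that both sides are equivalent to $T$ being null.

*Maximality.* Let $P_T$ have $b$ components. We count the $2^b$ ways of colouring them with $0$ and $1$. In any colouring, the edges whose two strands have different colours form a cycle $\alpha$: none is a ray, and there are zero or two at each vertex.

Fix a cycle $\alpha$. Write $\alpha=\sum_F f(F)\,\partial F$, with $f=0$ on unbounded faces, so that $f$ changes exactly across the edges of $\alpha$. The colours of the three arcs at a vertex $v$ change exactly across $\alpha$ if and only if they have the form

$$c(v,F)=f(F)+x(v),\qquad x(v)\in\mathbb F_2 .$$

Such colours always match along rays. Along a bounded edge $uv$ between faces $F$ and $F'$, they match if and only if

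$$x(u)+x(v)=\begin{cases}0&\text{if } uv\notin T,\\ f(F)+f(F')&\text{if } uv\in T.\end{cases}$$

These equations say that $\delta\{v:x(v)=1\}=T\cap\alpha$. As $C$ is connected, they have two solutions if $T\cap\alpha$ is a cut, and none otherwise. Hence

$$2^{b}=2\cdot\#\{\alpha\in H_1(C):\ T\cap\alpha\text{ is a cut}\}.$$

This is the count of [RS]. In particular, $b=g+1$ if and only if $T$ is null.

*Haas' conditions.* If $T$ is null, then (H1) is the case $\alpha=\beta$ of the definition, and (H2) follows from Lemma 2.

Conversely, assume (H1) and (H2). The parity of $|T\cap\alpha\cap\beta|$ is bilinear in $\alpha$ and $\beta$, so we may take them to be boundaries of bounded faces. If they are equal, use (H1). If they are distinct, they share no edge of $T$. Indeed, such an edge is not a bridge, so by (H2) it lies in a two-edge cut. Both boundaries would contain this whole cut, whereas they share at most one edge. So $T$ is null. ∎

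## 5. The formula for $W$ as printed in [BBR]

This section is not used above. Let $\Gamma$ be connected, and let $B$ be the set of inner bridges of $\Gamma/\tau$. Proposition 3.5 of [BBR] states that

$$W=\mathbb F_2^{B}\oplus\operatorname{span}\{\pi e+\pi f:\ e,f\text{ inner},\ \ \pi e,\pi f\notin B,\ \ \Gamma-\{e,f\}\text{ disconnected}\}.\tag{$*$}$$

**If $\tau$ has a fixed point, then $(*)$ follows from Theorem 1(B).** In this case $\tau$ fixes a vertex. If a cut $\delta A$ is invariant, then $\tau A$ is $A$ or its complement, by connectedness. The fixed vertex forces $\tau A=A$, so invariant cuts project to cuts. By Lemma 3, $\pi(D)$ is therefore a cut of $\Gamma/\tau$ for every small cut $D$.

Thus each generator $\pi(D)$ of $W$ consists either of bridges or of two non-bridges, and so lies in the right side of $(*)$.

Conversely, the preimage of an element of $B$ is a cut with at most two edges, hence is null. A pair $\{e,f\}$ as in $(*)$ contains a small cut $D$. The cut $\pi(D)$ is not a single edge, since $\pi e,\pi f\notin B$. So $\pi e+\pi f=\pi(D)\in W$. ∎

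**If $\tau$ is free, then $(*)$ can fail.** Let $\Gamma$ be a hexagon with a leg at each vertex, and let $\tau$ be the half-turn. The hexagon is the only non-zero cycle, and each $\pi^{-1}(w)$ contains an even number of its edges. So $W=\overrightarrow\Pi$ has dimension 3. The quotient is a triangle with legs, so $B$ is empty and the right side of $(*)$ has dimension 2. The missing generators are the images of the small cuts $\{e,\tau e\}$, which Theorem 1(B) includes.
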